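\documentclass[journal,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Fixed-Length Downlink Massive Random Access\\ and the Fredman--Koml\'os Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
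\maketitle

\begin{abstract}
This paper studies fixed-length zero-error coding for the downlink of a massive random access system. A base-station (BS) must deliver symbols to an arbitrary set of $k$ active users out of $n$, and at most a fraction $\epsilon$ of all users may read the common message as addressed to them. For every exchangeable source on a finite alphabet, and for collision-free scheduling, we determine the minimum message length for fixed $k$ as $\epsilon\to0$ with $\epsilon n\to\infty$. It equals $k\log(1/\epsilon)+\log(1/\Gamma_0+\epsilon\log(n)/\Gamma_1)$ to within $1+o(1)$ bits, and to within $o(1)$ bits if $\epsilon\log n$ tends to zero or to infinity. Here $\Gamma_0$ and $\Gamma_1$ are single-letter optimizations over i.i.d.\ mixtures. In this limit, the result extends the two-user theorem of Gargano, K\"orner and Vaccaro to any number of users. It also shows that the Fredman--Koml\'os bound, which is loose for ordinary perfect $k$-hashing for every $k\ge3$, is asymptotically exact for sparse partial hash functions. A second result holds for every fixed $\epsilon<1$. For i.i.d.\ sources and large $n$, it removes the $\log k$ bits that random coding loses to the union bound, and determines the optimal length to within a constant independent of $k$. The unconstrained case $\epsilon=1$ remains open.
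\end{abstract}

\begin{IEEEkeywords}
Massive random access, zero-error information theory, perfect hashing, covering arrays, exchangeable distribution
\end{IEEEkeywords}

\section{Introduction}

Song, Attiah and Yu \cite{say} showed that a base-station (BS) can deliver exchangeable sources to $k$ active users out of $n$ without paying for their identities. Their codes have variable length, and they rely on no other user listening. This paper drops both conditions. The message has the same length for every activity pattern, and it must also tell most of the remaining users that nothing is meant for them. How short can such a message be?

\subsection{Motivation and Problem Setting}

Both changes are raised in \cite{say}. Remark~2 there points out that protocols may prefer fixed-length messages, for which optimal codes are much harder to find. Remark~4 points out that a user missed in activity detection decodes a wrong symbol unless the message also carries an acknowledgment.

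We therefore let each decoder output either a symbol or a blank $*$. Every active user must obtain its symbol, for every activity pattern and every possible source realization. At most $\epsilon n$ users in total may obtain a nonblank output.

Without the last constraint, the problem contains two classical questions of extremal combinatorics. For i.i.d.\ sources the codebook is a covering array, and for scheduling it is a perfect hash family. Both have size $\Theta(\log n)$ for fixed $k$. The coefficient of $\log n$ is unknown for every $k\ge3$. For binary sources its known bounds differ by a factor of order $k$, and for scheduling into $k$ slots by a factor of order $k^2$. We show that with acknowledgments the corresponding gaps can be closed.

\subsection{Proposed Coding Scheme}

Divide the users into $\Theta(1/\epsilon)$ classes, and let each codeword be nonblank on a bounded number of them. If the active users lie in $k$ different classes, codewords that are constant on classes suffice, and their number does not depend on $n$. If they lie in $k-2$ or fewer classes, there are few such sets of classes, and a wasteful code is affordable. The decisive case has $k-1$ classes, one of which holds two users who must be told apart.

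For scheduling, the obvious code for this case names the $k-1$ classes, names the shared class, and names a bit in which the two identities differ. It exceeds the lower bound by a factor of order $k^2$. To meet the bound, one codeword must be useful \emph{whichever class is shared}.

Our construction has three steps. First, given the identities of the other users, we split the identities of one user into large groups within which any two are told apart. Second, the index of the group is passed to another round, and so on. This step is apparently circular, because the group of each user depends on all the other users. We break the circle by writing each identity on a $(k-1)$-dimensional torus and giving each user its own direction of time. Third, the resulting pieces are packed into codewords with asymptotically no waste.

\subsection{Connection with the Fredman--Koml\'os Bound}

The converse of Fredman and Koml\'os \cite{fk} fixes $k-2$ users at random and asks only that the last two be separated. It ignores that the same codewords must work for every choice of the last two, so one might expect it to lose a factor growing with $k$. Our construction shows that for small $\epsilon$ it loses nothing.

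\subsection{Related Work}

Kang and Yu \cite{ky} identified fixed-length scheduling with perfect hashing. Liao and Zhang \cite{lz} identified codebooks for i.i.d.\ sources with covering arrays. Acknowledgments with false positives are studied in \cite{kkp}. A structure that both acknowledges keys and returns their values is known as a Bloomier filter \cite{ckrt}.

The bound of \cite{fk} rests on a two-user inequality of Hansel \cite{hansel}. K\"orner \cite{korner} gave an entropy proof, and our converse is an adaptation of it. For ordinary hashing into $k\ge3$ slots the bound is not tight \cite{km,dgr,gr}. Random coding has been improved in \cite{km,xy} and recently in \cite{ls,yz}, but for large $k$ the known gain is a factor $1+o(1)$. The bounds for binary covering arrays go back to \cite{ks}.

For two users, Gargano, K\"orner and Vaccaro \cite{gkv1,gkv2} proved that several separation requirements can be met together at the rate of the hardest one. Simonyi \cite{simonyi} derived the coloring form of their theorem. The merging step in our Lemma~\ref{lem:groups} is a version of that result, for which we include a short proof.

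The packing step uses the R\"odl nibble \cite{rodl,fr} in the fractional form of \cite{kahn,kk}. The proof of Theorem~\ref{thm:largek} stores values as solutions of random linear systems, as in \cite{dp,porat}. The main new ingredient is Lemma~\ref{lem:complete}, which serves all choices of the shared class for the price of one.

\subsection{Main Contributions}

\subsubsection{Optimal Fixed-Length Codes}
Fix $k$ and an exchangeable source, or a scheduling problem. As $\epsilon\to0$ and $\epsilon n\to\infty$, the least number of codewords lies, up to a factor $1+o(1)$, between the maximum and the sum of
\begin{equation}
\label{eq:M01}
M_0=\frac{\epsilon^{-k}}{\Gamma_0},\qquad M_1=\frac{\epsilon^{1-k}\log n}{\Gamma_1},
\end{equation}
where $\Gamma_0$ and $\Gamma_1$ are defined in \eqref{eq:G0} and \eqref{eq:G1}. Random coding with a union bound uses about $k\ln(n)M_0$ codewords.

\subsubsection{Tightness of the Fredman--Koml\'os Bound}
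For scheduling into $q\ge k$ slots, $\Gamma_1$ is exactly the Fredman--Koml\'os expression $q^{\underline{k-1}}q^{1-k}\log(q-k+2)$.

\subsubsection{Many Active Users}
For i.i.d.\ sources on $q$ symbols, any fixed $\epsilon<1$, and large $n$, the optimal length is $k\log(q/\epsilon)+\log\log n+O(1)$ bits, uniformly in $k$.

\subsection{Paper Organization and Notation}

Section~\ref{sec:coding} gives the model, the coding theorems and examples. Section~\ref{sec:fk} treats perfect hashing, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

The logarithm $\log$ is binary, and $h(\cdot)$ is the binary entropy function. We write $[n]$ for $\{1,\dots,n\}$, $a^{\underline b}$ for the falling factorial, and $\be_i$ for the $i$th unit vector. For a nonnegative function $\theta$ on an alphabet, $\theta(\bx)$ means $\prod_i\theta(x_i)$, and $\theta$ of a set is the sum over its elements. Throughout, $r=k-1$.

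\section{Fixed-Length Coding for Downlink Massive Random Access}
\label{sec:coding}

\subsection{Problem Formulation}

Let $n\ge k\ge2$, and let $\cX$ be an alphabet of size $q\ge2$. A \emph{request} is a nonempty set $\cR\subseteq\cX^k$ of acceptable outputs for the active users. We consider two kinds of problem.
\begin{itemize}
\item \emph{Exchangeable sources.} The requests are the singletons $\{\bx\}$ with $p(\bx)>0$, where $p$ is exchangeable. We assume that some such $\bx$ is nonconstant. Otherwise all active users always receive the same symbol; see Remark~\ref{rem:constant}.
\item \emph{Collision-free scheduling.} Here $q\ge k$, and the only request is the set of all vectors with distinct entries.
\end{itemize}

\begin{defn}
An \emph{$(n,\epsilon)$-codebook} is a set of codewords in $(\cX\cup\{*\})^n$, each with at most $\epsilon n$ nonblank entries, with the following property. For every request $\cR$ and all distinct $a_1,\dots,a_k\in[n]$, some codeword $\mathbf c$ has $(c_{a_1},\dots,c_{a_k})\in\cR$. The least size of such a codebook is $M^*$, and $R^*=\log M^*$.
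\end{defn}

The BS sends the index of a suitable codeword, using $\lceil R^*\rceil$ bits, and user $a$ outputs $c_a$. Every deterministic fixed-length scheme has this form. If the users are relabeled by a shared random permutation, each user that is not addressed sees a nonblank with probability at most $\epsilon$.

Call $\cR$ \emph{separating} if $x_{k-1}\ne x_k$ for all $\bx\in\cR$. For separating $\cR$ and $\by\in\cX^{k-2}$, let $\cB_{\by}$ be the set of symbols occurring in the last two positions of the members of $\cR$ that begin with $\by$. The proofs use only the following properties, which both kinds of problem have.
\begin{itemize}
\item[P1)] Permuting the coordinates of a request gives a request.
\item[P2)] Distinct requests are disjoint, and at least one request is separating.
\item[P3)] For separating $\cR$, each $\cB_{\by}$ has a linear order such that $(\by,s,s')\in\cR$ whenever $s<s'$ in $\cB_{\by}$.
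\end{itemize}

For separating $\cR$, define
\begin{equation}
\label{eq:Psi}
\Psi_{\cR}(\theta)=\sum_{\by\in\cX^{k-2}}\theta(\by)\sum_{s\in\cB_{\by}}\theta(s)\log\frac{\theta(\cB_{\by})}{\theta(s)},
\end{equation}
where terms with $\theta(s)=0$ vanish. This function is continuous and homogeneous of degree $k-1$. Put
\begin{align}
\Gamma_0&=\max_\pi\ \min_{\cR}\int\theta(\cR)\,d\pi(\theta),\label{eq:G0}\\
\Gamma_1&=\max_\pi\ \min_{\cR\text{ separating}}\int\Psi_{\cR}(\theta)\,d\pi(\theta).\label{eq:G1}
\end{align}
Here $\pi$ ranges over probability measures on the distributions on $\cX$, that is, over de Finetti mixing measures. Both maxima exist by compactness. Both are positive, as the uniform $\theta$ shows.

\subsection{Codebook Construction}

Codewords are assembled from tiles. A tile describes a codeword on $r=k-1$ classes, whose users carry labels from a finite set $\cU$.

\begin{defn}
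A \emph{tile} on $\cU$ is a tuple $\tau=(\tau_1,\dots,\tau_r)$ of maps $\cU\to\cX\cup\{*\}$. Let $\rho(\tau_i)>0$ be the fraction of $\cU$ on which $\tau_i$ is nonblank. The tile is \emph{balanced} if all the $\tau_i$ agree up to permutations of $\cU$. Its cost is $\prod_i\rho(\tau_i)$ if it is balanced, and $r^r\prod_i\rho(\tau_i)$ otherwise. A \emph{tile system} $\cT$ is a finite collection of tiles, and $\cost(\cT)$ is the sum of their costs.
\end{defn}

\begin{defn}
An \emph{$i$-line} of $\cU^r$ is obtained by fixing $u_l$ for all $l\ne i$. We identify it with $\cU$. A subset $\cD$ of this line is a \emph{clique} of $\cT$ if, for every ordered pair of distinct $u,u'\in\cD$ and every separating $\cR$, some $\tau\in\cT$ has
\begin{equation}
\label{eq:serve}
\big((\tau_l(u_l))_{l\ne i},\ \tau_i(u),\ \tau_i(u')\big)\in\cR.
\end{equation}
The system is \emph{complete} if every line, in each of the $r$ directions, is a clique.
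\end{defn}

The three steps of the construction are the following lemmas. They are proved in Appendices~\ref{app:groups}, \ref{app:complete} and \ref{app:pack}.

\begin{lem}
\label{lem:groups}
For every $\delta>0$, there are an integer $G\ge2$ and a tile system on a finite set $\cW$, of cost at most $(1+\delta)\log(G)/\Gamma_1$, such that every line is partitioned into cliques of size exactly $G$.
\end{lem}

\begin{lem}
\label{lem:complete}
For every $\delta>0$, there is a complete tile system on a finite set $\cU$ with $|\cU|\ge2$, of cost at most $(1+\delta)\log(|\cU|)/\Gamma_1$.
\end{lem}

\begin{lem}
\label{lem:pack}
Fix a complete tile system $\cT$ on $\cU$, an integer $K\ge2r$, and $\delta>0$. For all large $C$, there is a set of at most
\begin{equation}
(1+\delta)\Big(\frac{C}{K-r}\Big)^{r}\cost(\cT)
\end{equation}
maps $\psi:[C]\times\cU\to\cX\cup\{*\}$, each nonblank at no more than $K|\cU|$ points, with the following property. For all distinct $g_1,\dots,g_r\in[C]$, all $u_1,\dots,u_r,u'\in\cU$ with $u'\ne u_r$, and every separating $\cR$, one of the maps has
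\begin{equation}
\label{eq:psi}
\big(\psi(g_1,u_1),\dots,\psi(g_r,u_r),\psi(g_r,u')\big)\in\cR.
\end{equation}
\end{lem}

\subsection{Optimal Common Message Length}

\begin{thm}[Converse]
\label{thm:converse}
For all $n\ge k$ and $0<\epsilon\le1$,
\begin{equation}
M^*\ge\frac{n^{\underline k}}{n^k}\max\left\{\frac{\epsilon^{-k}}{\Gamma_0},\ \frac{\epsilon^{1-k}}{\Gamma_1}\log\frac{n}{k-1}\right\}.
\end{equation}
\end{thm}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:converse}.
\end{IEEEproof}

The main result is that both terms are attained.

\begin{thm}[Achievability]
\label{thm:main}
Fix $k$, $\cX$ and the requests. For every $\delta>0$ there are $\epsilon_0>0$ and $w_0$ such that, whenever $\epsilon\le\epsilon_0$ and $\epsilon n\ge w_0$,
\begin{equation}
M^*\le(1+\delta)\left(\frac{\epsilon^{-k}}{\Gamma_0}+\frac{\epsilon^{1-k}\log n}{\Gamma_1}\right).
\end{equation}
\end{thm}
\begin{IEEEproof}
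The proof is in Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{cor}
\label{cor:length}
Let $\epsilon\to0$ and $\epsilon n\to\infty$. Then
\begin{equation}
-1-o(1)\le R^*-\log(M_0+M_1)\le o(1).
\end{equation}
If $\epsilon\log n\to0$, then
\begin{equation}
\label{eq:small}
R^*=k\log\frac1\epsilon+\log\frac1{\Gamma_0}+o(1).
\end{equation}
If $\epsilon\log n\to\infty$, then
\begin{equation}
\label{eq:large}
R^*=(k-1)\log\frac1\epsilon+\log\log n+\log\frac1{\Gamma_1}+o(1).
\end{equation}
\end{cor}
\begin{IEEEproof}
The two theorems place $M^*$ between $(1-o(1))\max\{M_0,M_1\}$ and $(1+o(1))(M_0+M_1)$. The ratio $M_1/M_0$ is a constant multiple of $\epsilon\log n$.
\end{IEEEproof}

Thus, for up to $2^{o(1/\epsilon)}$ users, fixed length and zero error cost nothing beyond the counting bound $M_0$. For much larger populations, $\log\log n$ replaces one of the $k$ terms $\log(1/\epsilon)$, whereas random coding adds it to them.

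\begin{remark}
\label{rem:constant}
If a source has only constant vectors in its support, no request is separating. Case 1 of Appendix~\ref{app:main} then serves every activity pattern, since any smaller set of classes extends to $k$ classes. With the first bound of Theorem~\ref{thm:converse}, this gives \eqref{eq:small} with no condition on $\epsilon\log n$, which corresponds to $\Gamma_1=\infty$.
\end{remark}

\subsection{Applications}
\label{sec:apps}

We use Maclaurin's inequality in the following form: the probability that $j$ independent draws from $\theta$ are distinct is largest when $\theta$ is uniform.

\subsubsection{I.I.D. Sources}
If all $q$ symbols have positive probability, then
\begin{equation}
\label{eq:iid}
\Gamma_0=q^{-k},\qquad \Gamma_1=2q^{1-k}.
\end{equation}
The uniform $\theta$ attains these values. Conversely, $\theta(\bx)$ averages to $q^{-k}$ over all $\bx$. For $\cR=\{(\by,s,s')\}$ we have $\Psi_{\cR}(\theta)\le\theta(\by)(\theta(s)+\theta(s'))$, which averages to $2q^{1-k}$ over the separating requests. For $k=2$, this is the value $2/q$ of \cite{gkv1}.

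\subsubsection{Prescribed Schedules}
Suppose that the BS must convey a given assignment of distinct slots, as in \cite{say}. The same averaging, now over vectors with distinct entries and combined with Maclaurin's inequality, gives \eqref{eq:iid} again.

\subsubsection{Collision-Free Scheduling}
If $\by$ has distinct entries, then $\cB_{\by}$ consists of the other $q-k+2$ slots. Otherwise it is empty. Hence $\Psi_{\cR}(\theta)$ is at most $\log(q-k+2)$ times the probability that $k-1$ draws are distinct, with equality for uniform $\theta$. Therefore
\begin{equation}
\label{eq:sched}
\Gamma_0=\frac{q^{\underline k}}{q^k},\qquad
\Gamma_1=\frac{q^{\underline{k-1}}}{q^{k-1}}\log(q-k+2).
\end{equation}

\subsubsection{Categorization}
For two categories of fixed sizes $k_1,k_2\ge1$, the integrands do not depend on the request. This gives $\Gamma_0=2^{-kh(k_1/k)}$ and
\begin{equation}
\Gamma_1=\max_{0\le t\le1}t^{k_1-1}(1-t)^{k_2-1}h(t).
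\end{equation}
The best symbol frequencies can therefore differ between the regimes \eqref{eq:small} and \eqref{eq:large}.

\subsection{Many Active Users}

Theorem~\ref{thm:main} needs $\epsilon$ to be very small in terms of $k$. For i.i.d.\ sources, a simpler code is optimal up to a constant factor for every $\epsilon<1$.

\begin{thm}
\label{thm:largek}
Suppose that every vector in $\cX^k$ has positive probability. Let $0<\epsilon<1$ and $n\ge k\lceil k(k+1)/\epsilon\rceil$. Then
\begin{equation}
\label{eq:largek-lower}
M^*\ge\frac1{4q}\Big(\frac q\epsilon\Big)^k\epsilon\log n
\end{equation}
and
\begin{equation}
\label{eq:largek-upper}
M^*\le A_q\Big(\frac q\epsilon\Big)^k\left(\frac{k\log(k/\epsilon)}{1-\epsilon}+\frac{\epsilon\log n}{(1-\epsilon)^2}\right),
\end{equation}
where $A_q$ depends only on $q$.
\end{thm}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:largek}.
\end{IEEEproof}

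If also $\log n\ge k\log k$, it follows that
\begin{equation}
R^*=k\log(q/\epsilon)+\log\log n+O(1),
\end{equation}
with a constant that depends only on $q$ and $\epsilon$. For binary sources and $\epsilon=1$, the known bounds on $M^*$ have orders $2^k\log n$ and $k2^k\log n$ \cite{ks}. Theorem~\ref{thm:largek} closes the corresponding gap when any fixed positive fraction of entries must be blank.

\section{The Fredman--Koml\'os Bound}
\label{sec:fk}

\subsection{Existing Bounds}

For $\epsilon=1$, a scheduling codebook is a family of functions $[n]\to[q]$ such that every $k$-set is mapped injectively by one of them. For $q=k$, the bounds of \cite{fk} are, up to factors $1+o(1)$ as $n\to\infty$,
\begin{equation}
\frac{k^{k-1}}{k!}\log n\ \le\ M^*\ \le\ \frac{(k-1)\log n}{-\log(1-k!/k^k)}.
\end{equation}
The lower bound is strictly loose for every $k\ge3$ \cite{km,dgr,gr}. Its proof applies equally to partial functions defined on at most $\epsilon n$ points, where it gains the factor $\epsilon^{1-k}$.

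\subsection{Tightness for Sparse Hash Functions}

\begin{cor}
\label{cor:fk}
Fix $q\ge k\ge2$. Consider families of partial functions $[n]\to[q]$, each defined on at most $\epsilon n$ points, such that on every $k$-set some function is defined and injective. As $n\to\infty$ and then $\epsilon\to0$, the least size of such a family is
\begin{equation}
(1+o(1))\,\frac{q^{k-1}}{q^{\underline{k-1}}}\cdot\frac{\epsilon^{1-k}\log n}{\log(q-k+2)}.
\end{equation}
\end{cor}
\begin{IEEEproof}
Substitute \eqref{eq:sched} into \eqref{eq:large}.
\end{IEEEproof}

For $q=k$, the corollary concerns coverings of the complete $k$-uniform hypergraph by complete $k$-partite hypergraphs on at most $\epsilon n$ vertices. The least number of these is $(1+o(1))(k^{k-1}/k!)\,\epsilon^{1-k}\log n$.

\begin{remark}
Hansel's inequality implies that in any covering by complete $k$-partite hypergraphs, an average $(k-1)$-set is mapped injectively by at least $(1-o(1))\log n$ of the corresponding functions. By Maclaurin's inequality, the coverings above have average at most $(1+o(1))\log n$. Thus the constant in Hansel's inequality does not improve with the uniformity $k$.
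\end{remark}

\section{Conclusions}
\label{sec:concl}

With rare false acknowledgments, the zero-error fixed-length downlink problem has a single-letter solution for every number of active users and every finite exchangeable source. The two-user converse is tight in this limit, and random coding loses an unbounded factor in codebook size.

The results have three limits. They do not determine the rates of ordinary perfect hash families or covering arrays, where $\epsilon=1$. The threshold $\epsilon_0$ in Theorem~\ref{thm:main} is far too small for practice, and no efficient encoder is claimed. Finally, a gap of up to one bit remains when $\epsilon\log n$ is of constant order.

\appendices

\section{Proof of Theorem \ref{thm:converse}}
\label{app:converse}

Take a codebook $\mathbf c^{(1)},\dots,\mathbf c^{(M)}$ with no all-blank codeword. Let $\theta_t(s)$ be the fraction of the $n$ entries of $\mathbf c^{(t)}$ that equal $s$, so that $\theta_t(\cX)\le\epsilon$. Let $\pi$ be the empirical distribution of the normalized vectors $\theta_t/\theta_t(\cX)$.

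Draw $k$ users independently and uniformly. They are distinct with probability $n^{\underline k}/n^k$. For each request, the union bound gives
\begin{equation}
\frac{n^{\underline k}}{n^k}\le\sum_t\theta_t(\cR)\le M\epsilon^k\int\theta(\cR)\,d\pi.
\end{equation}
Minimizing over $\cR$ proves the first bound.

Now fix a separating $\cR$ and distinct users $a_1,\dots,a_{k-2}$. If their entries in $\mathbf c^{(t)}$ form a vector $\by\in\cX^{k-2}$, put $\cB^{(t)}=\cB_{\by}$. Otherwise put $\cB^{(t)}=\emptyset$. Let $Z$ be uniform on $[n]$. Define $Y_1,\dots,Y_M$, independently given $Z$, as follows.

If $\theta_t(\cB^{(t)})=0$, let $Y_t$ be constant. Otherwise let $\nu_t$ be $\theta_t$ conditioned on $\cB^{(t)}$. Set $Y_t=c^{(t)}_Z$ if this entry lies in $\cB^{(t)}$, and draw $Y_t$ from $\nu_t$ if it does not. Then $Y_t$ has law $\nu_t$, so
\begin{equation}
I(Z;Y_t)=\sum_{s\in\cB^{(t)}}\theta_t(s)\log\frac{\theta_t(\cB^{(t)})}{\theta_t(s)}.
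\end{equation}

Call a user $z$ compatible if $Y_t=c_z^{(t)}$ whenever $c^{(t)}_z\in\cB^{(t)}$. The user $Z$ is compatible. Any two users outside $\{a_1,\dots,a_{k-2}\}$ have distinct entries in $\cB^{(t)}$ for some $t$, because $\cR$ is separating. They cannot both be compatible, so at most $k-1$ users are compatible. By conditional independence,
\begin{equation}
\log\frac n{k-1}\le I(Z;Y_1,\dots,Y_M)\le\sum_tI(Z;Y_t).
\end{equation}
Average over independent uniform $a_1,\dots,a_{k-2}$, using nonnegativity of the last sum when they are not distinct. This gives
\begin{equation}
\frac{n^{\underline k}}{n^k}\log\frac n{k-1}\le\sum_t\Psi_{\cR}(\theta_t)\le M\epsilon^{k-1}\!\int\Psi_{\cR}\,d\pi.
\end{equation}
Minimizing over separating $\cR$ proves the second bound.

\section{Proof of Lemma \ref{lem:groups}}
\label{app:groups}

Let $\cR_1,\dots,\cR_T$ be the separating requests, and put $\kappa=2Tr^{r+1}$.

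\subsection{Repairing a Small Set}

\begin{lem}
\label{lem:repair}
For each $i\in[r]$, let disjoint subsets of $i$-lines of $\cU^r$ be given. Suppose that each has size at most $G$, and that for each $i$ they cover at most a fraction $\beta$ of $\cU^r$. Then they are all cliques of a tile system of cost at most $\kappa\beta\lceil\log G\rceil$. In particular, $\cU$ has a complete system of cost at most $\kappa\lceil\log|\cU|\rceil$.
\end{lem}
\begin{IEEEproof}
Let $\cD$ be one of the subsets, on the $i$-line given by $(u_l)_{l\ne i}$. Give its elements distinct strings of $\lceil\log G\rceil$ bits. For each separating request, choose a member $(\by,s,s')$, and make two tiles for each bit position.

For $l\ne i$, the map $\tau_l$ sends $u_l$ to its entry of $\by$ and is blank elsewhere. The map $\tau_i$ is blank off $\cD$. On $\cD$, it sends the bit values $0,1$ to $s,s'$ in one tile and to $s',s$ in the other.

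These $2T\lceil\log G\rceil$ tiles make $\cD$ a clique, and each costs at most $r^r|\cD|/|\cU|^r$. Sum over $\cD$ and $i$.
\end{IEEEproof}

\subsection{One Request}

Fix $0<\eta<\Gamma_1/4$. By continuity, there are distributions $\theta_1,\dots,\theta_J$ with rational entries such that
\begin{equation}
\label{eq:approx}
\frac1J\sum_{j=1}^J\Psi_{\cR_t}(\theta_j)>\Gamma_1-\eta\qquad\text{for all }t\in[T].
\end{equation}
Let $D$ be a large multiple of their denominators, and put $N=JD$. Let $\cV\subseteq\cX^N$ consist of the strings made of $J$ segments of length $D$, where segment $j$ has type $\theta_j$.

Fix a separating request and a \emph{context} $(v_1,\dots,v_{k-2})\in\cV^{k-2}$. The $(j,\by)$-\emph{cell} of $v\in\cV$ is the set of positions in segment $j$ at which the context reads $\by$ and $v$ reads a symbol of $\cB_{\by}$. The \emph{orbit} of $v$ consists of the strings obtained by permuting its symbols within each cell. These strings all have the same cells, so the orbits partition $\cV$.

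Two distinct strings $v,v'$ in one orbit differ in some cell, and have the same composition there. Their sums of ranks over that cell, in the order given by P3, are equal. Hence at some position of the cell, $v$ has a smaller symbol than $v'$. At that position, $(v_1,\dots,v_{k-2},v,v')$ reads a member of the request.

Call an orbit \emph{large} if it has at least $2^{N(\Gamma_1-\eta)}$ elements. Draw the context strings and $v$ independently and uniformly from $\cV$. In segment $j$, their joint type converges in probability to the product of $k-1$ copies of $\theta_j$ as $D\to\infty$. Indeed, they are i.i.d.\ strings conditioned on an event whose probability is at least an inverse polynomial in $D$.

The size of an orbit is a product of multinomial coefficients, one for each cell. By Stirling's formula, its logarithm divided by $N$ converges in probability to the left side of \eqref{eq:approx}. So $v$ lies in a large orbit with probability tending to one.

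\subsection{Merging the Requests}

Choose an integer $B$ with $((1+1/B)^T-1)\log q\le\eta$. It does not depend on $D$. Let $\cW'$ be the set of arrays $w=(w(\bs))_{\bs\in[B]^T}$ with entries in $\cV$. Such an array has $N'=NB^T$ symbol positions. For each position, take the tile all of whose maps read the symbol there. These tiles are balanced, and their total cost is $N'$.

Fix a line of $(\cW')^r$. It specifies a context at each site $\bs$. Call $w$ \emph{good} if $w(\bs)$ lies in a large orbit for every site and every separating request.

Put $Q=\lfloor|\cV|2^{-N(\Gamma_1-\eta)}\rfloor$, which is positive for large $D$. For each $t$ and $\bs$ there are at most $Q$ large orbits, and we number them by distinct elements of $\mathbb Z_Q$. For good $w$, let $\gamma_t(w,\bs)$ be the number of the orbit of $w(\bs)$ for $\cR_t$. Set $\gamma_t(w,\bs)=0$ for $\bs\notin[B]^T$. Define
\begin{equation}
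\Phi_w(\bp)=\sum_{t=1}^T\gamma_t(w,\bp+\be_t),\qquad \bp\in\{0,\dots,B\}^T.
\end{equation}

We claim that the good arrays with a given $\Phi_w$ form a clique. Let $w\ne w'$ be two of them, and fix $t$. Among the sites where they differ, choose $\bs$ with least $s_t$, and put $\bp=\bs-\be_t$. For $t'\ne t$, the site $\bp+\be_{t'}$ has $t$th coordinate $s_t-1$, so its terms in $\Phi_w(\bp)$ and $\Phi_{w'}(\bp)$ agree. Hence $\gamma_t(w,\bs)=\gamma_t(w',\bs)$. Thus $w(\bs)$ and $w'(\bs)$ are distinct members of one orbit for $\cR_t$, and some tile satisfies \eqref{eq:serve}. This proves the claim.

Since $Q\le q^N$, the number of possible $\Phi_w$ is at most
\begin{equation}
Q^{(B+1)^T}\le|\cW'|\,2^{-N'(\Gamma_1-2\eta)}.
\end{equation}
Put $G=2^{\lfloor N'(\Gamma_1-3\eta)\rfloor}$. Cut each of these cliques into groups of size $G$ and a smaller remainder. The remainders occupy at most a fraction $2^{-\eta N'}$ of the line.

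Call an array \emph{left over} if it is in a remainder or is not good. For each $i$, the fraction $\beta$ of $(\cW')^r$ that is left over on its $i$-line tends to zero as $D\to\infty$. This follows from the preceding subsection and a union bound over the $TB^T$ pairs $(t,\bs)$.

Finally, put $\cW=\cW'\times[G]$, and let the tiles ignore the second coordinate. Partition each line into the sets $\cD\times\{j\}$, for each group $\cD$ and $j\in[G]$, and the sets $\{w\}\times[G]$, for each left over $w$. Sets of the first kind are cliques. Lemma~\ref{lem:repair} makes those of the second kind cliques.

The total cost is at most $N'+\kappa\beta\log G$. Divided by $\log G$, this tends to $1/(\Gamma_1-3\eta)$ as $D\to\infty$. Taking $\eta$ small proves the lemma.

\section{Proof of Lemma \ref{lem:complete}}
\label{app:complete}

Take $\cW$, $G$ and a system $\cT_0$ from Lemma~\ref{lem:groups}, with $\delta/2$ in place of $\delta$. Each line has $|\cW|/G$ cliques in its partition. For each line, fix a bijection from pairs (clique, element of $[G]$) to $\cW$. This defines maps
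\begin{equation}
\chi_i:\cW^r\times[G]\to\cW,
\end{equation}
where $\chi_i(\bw,j)$ encodes $j$ together with the clique containing $\bw$ on its $i$-line. On a fixed $i$-line, $\chi_i$ is exactly $G$-to-one, and two equal values of $\chi_i$ have the same $j$ and the same clique.

\subsection{The Recursion}

Let $B>L\ge2$ be integers, and put $\cZ=\cW\times[G]^{L-1}$. Let $\cU$ be the set of arrays $u=(u(\bs))$ indexed by the torus $\mathbb Z_B^r$, with entries in $\cZ$. The components of an entry are written $u^1(\bs)\in\cW$ and $u^2(\bs),\dots,u^L(\bs)\in[G]$.

For $\bu=(u_1,\dots,u_r)\in\cU^r$, $\ell\in[L]$ and $\bp\in\mathbb Z_B^r$, define $\bw^\ell(\bp)\in\cW^r$ by
\begin{align}
w_i^1(\bp)&=u_i^1(\bp+\be_i),\label{eq:rec1}\\
w_i^{\ell+1}(\bp)&=\chi_i\big(\bw^\ell(\bp+\be_i),\,u_i^{\ell+1}(\bp+(\ell+1)\be_i)\big).\label{eq:rec2}
\end{align}
The \emph{window} of $(\ell,\bp)$ consists of the entries
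\begin{equation}
u_l(\bs),\quad l\in[r],\quad s_l-p_l\in\{1,\dots,\ell-1\}\pmod B.
\end{equation}
It is made of one slab from each of the $r$ arrays, and these slabs have equal size. It does not contain the entry $u_i(\bp+\ell\be_i)$.

\emph{Claim.} Fix the values in the window of $(\ell,\bp)$. Then $w_i^\ell(\bp)$ is a function of the first $\ell$ components of $u_i(\bp+\ell\be_i)$ alone. It is uniform on $\cW$ when this entry is uniform.

For $\ell=1$, this is \eqref{eq:rec1}. For the induction step, note that the window of $(\ell+1,\bp)$ contains the window of $(\ell,\bp+\be_i)$. It also contains the entries $u_l(\bp+\be_i+\ell\be_l)$ for $l\ne i$. By induction, it therefore fixes $w_l^\ell(\bp+\be_i)$ for all $l\ne i$, that is, it fixes the $i$-line in \eqref{eq:rec2}.

Also by induction, $w_i^\ell(\bp+\be_i)$ is a function of the first $\ell$ components of $u_i(\bp+(\ell+1)\be_i)$, and is uniform when that entry is uniform. It is then independent of component $\ell+1$. Since $\chi_i$ is $G$-to-one on the line, the claim follows.

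\subsection{The Tiles}

Given $(\ell,\bp)$, a value of its window, and a tile $\tau$ on $\cW$, define a tile $\hat\tau$ on $\cU$ as follows. If $u_i$ agrees with the $i$th slab of the window, set $\hat\tau_i(u_i)=\tau_i(w_i^\ell(\bp))$. Otherwise set $\hat\tau_i(u_i)=*$. By the claim, $\hat\tau_i$ is a function of $u_i$ alone.

Suppose that a slab has $S$ possible values. By the claim, the frequency of each nonblank symbol under $\hat\tau_i$ is its frequency under $\tau_i$ divided by $S$. Hence $\hat\tau$ is balanced exactly when $\tau$ is. The $S^r$ tiles obtained from all values of the window together cost as much as $\tau$.

Our system consists of the following tiles.
\begin{enumerate}
\item For every $\bp$ and $\ell<L$, all tiles obtained in this way from $\cT_0$.
\item For every $\bp$ and $\ell=L$, all tiles obtained from the complete system on $\cW$ given by Lemma~\ref{lem:repair}.
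\item For every site $\bs$ with some coordinate in $\{0,\dots,L-1\}$, the complete system on $\cZ$ given by Lemma~\ref{lem:repair}, applied to $(u_1(\bs),\dots,u_r(\bs))$.
\end{enumerate}
We have $\log|\cU|\ge B^r(L-1)\log G$. So the total cost divided by $\log|\cU|$ is at most
\begin{equation}
\frac{\cost(\cT_0)}{\log G}+\frac{\kappa\lceil\log|\cW|\rceil+(rL/B)\kappa\lceil\log|\cZ|\rceil}{(L-1)\log G}.
\end{equation}
This is at most $(1+\delta)/\Gamma_1$ if we first take $L$ large and then take $B$ large.

\subsection{Completeness}

Let $\bu$ and $\tilde\bu$ be distinct points of an $i$-line. Represent $\mathbb Z_B$ by $\{0,\dots,B-1\}$. Among the sites where $u_i$ and $\tilde u_i$ differ, choose $\bs$ with least $s_i$. If $s_i<L$, the tiles of the third kind give \eqref{eq:serve}.

Otherwise put $\bp_\ell=\bs-\ell\be_i$ for $\ell\in[L]$. The $i$th slab of the window of $(\ell,\bp_\ell)$ has $i$th coordinates $s_i-\ell+1,\dots,s_i-1$. By the choice of $\bs$, this window has the same value for $\bu$ and $\tilde\bu$. Write $\bw^\ell$ and $\tilde\bw^\ell$ for the two values of $\bw^\ell(\bp_\ell)$. By the claim, they lie on a common $i$-line.

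Since $\bp_{\ell+1}+\be_i=\bp_\ell$, the recursion reads
\begin{equation}
w_i^1=u_i^1(\bs),\qquad w_i^{\ell+1}=\chi_i\big(\bw^\ell,u_i^{\ell+1}(\bs)\big),
\end{equation}
and likewise for $\tilde\bu$. If component $\ell$ of $u_i(\bs)$ differs from that of $\tilde u_i(\bs)$, then $w_i^\ell\ne\tilde w_i^\ell$. So there is a largest $\ell$ with $w_i^\ell\ne\tilde w_i^\ell$.

If $\ell=L$, the tiles of the second kind at $\bp_L$ give \eqref{eq:serve}. If $\ell<L$, then $w_i^{\ell+1}=\tilde w_i^{\ell+1}$, so $\bw^\ell$ and $\tilde\bw^\ell$ are distinct members of one clique of $\cT_0$. The tiles of the first kind at $(\ell,\bp_\ell)$, for the common value of the window, then give \eqref{eq:serve}. Hence the system is complete.

\section{Proof of Lemma \ref{lem:pack}}
\label{app:pack}

We use the fractional covering form of the Frankl--R\"odl--Pippenger theorem; see \cite{kahn,kk}.

\begin{thm}
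\label{thm:nibble}
For every integer $d$ and $\eta>0$, there is $\alpha>0$ with the following property. Give nonnegative weights to the edges of a finite hypergraph whose edges have size at most $d$. Suppose that the edges through each vertex have total weight at least $1$, and that the edges through any two distinct vertices have total weight at most $\alpha$. Then the vertices can be covered by a number of edges that is at most $1+\eta$ times the total weight.
\end{thm}

Independently for each $r$-set $\cS\subseteq[C]$, choose a uniformly random ordering $(g_1,\dots,g_r)$ of $\cS$ and independent uniform permutations $\sigma_1,\dots,\sigma_r$ of $\cU$. Call these choices $\omega_{\cS}$. A map $\psi$ \emph{realizes} the tile $\tau$ on $\cS$ if
\begin{equation}
\psi(g_i,u)=\tau_i(\sigma_i(u))\quad\text{for all }i\in[r],\ u\in\cU.
\end{equation}

It suffices to realize every tile on every $\cS$. Indeed, $\cT$ is complete in all $r$ directions. Moreover, by P1, permuting the first $k-2$ coordinates of a separating request gives a separating request. So \eqref{eq:serve} implies \eqref{eq:psi}, whatever $\omega_{\cS}$ is.

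Fix a tile $\tau$, and write $\rho_i=\rho(\tau_i)$. If $\tau$ is balanced, let $F$ be the complete $r$-uniform hypergraph on $\lfloor K/\rho_1\rfloor$ vertices. Otherwise let $F$ be the complete $r$-partite $r$-uniform hypergraph with parts of sizes $\lfloor K/(r\rho_i)\rfloor$. In both cases $F$ has $f>r$ vertices. We have $\lfloor K/\rho_1\rfloor-r+1\ge(K-r)/\rho_1$ and $\lfloor K/(r\rho_i)\rfloor\ge(K-r)/(r\rho_i)$. So in both cases the number of edges satisfies
\begin{equation}
\label{eq:edges}
e(F)\ge\frac{(K-r)^r}{r!\cost(\tau)}.
\end{equation}

Call a copy of $F$ in $[C]$ \emph{usable} if a single map $\psi$, nonblank at no more than $K|\cU|$ points, realizes $\tau$ on all its edges. Every copy is usable with the same probability, and this probability does not depend on $C$.

The probability is positive. In the balanced case, put $\psi(g,\cdot)=\tau_1$ at every vertex $g$ of the copy. In the other case, put $\psi(g,\cdot)=\tau_i$ on part $i$. Let $\psi$ be blank elsewhere. It is then nonblank at no more than $K|\cU|$ points. For each edge $\cS$, some value of $\omega_{\cS}$ makes $\psi$ realize $\tau$ on $\cS$, and the choices for different edges are independent.

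Let $X_{\cS}$ count the usable copies having $\cS$ as an edge. Its mean $\Delta=\Theta(C^{f-r})$ does not depend on $\cS$. Its conditional mean given $\omega_{\cS}$ is also $\Delta$. To see this, note that permuting the elements of $\cS$, and relabeling $\cU$ separately at each of them, preserves both the joint law of the choices and $X_{\cS}$. These operations act transitively on the values of $\omega_{\cS}$.

Changing $\omega_{\cS'}$, where $|\cS'\setminus\cS|=j\ge1$, changes $X_{\cS}$ by $O(C^{f-r-j})$. There are $O(C^j)$ such sets $\cS'$, so the squares of these bounds sum to $O(\Delta^2/C)$. Apply the bounded differences inequality \cite{mcd} given $\omega_{\cS}$. For fixed $\eta\in(0,1)$, it gives
\begin{equation}
\Pr(|X_{\cS}-\Delta|>\eta\Delta)\le e^{-\Omega(C)}.
\end{equation}
For large $C$, we can therefore fix the choices so that $|X_{\cS}-\Delta|\le\eta\Delta$ for every $\cS$ and every tile.

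For a given tile, form the hypergraph whose vertices are the $r$-sets and whose edges are the edge sets of usable copies. Give each edge weight $1/((1-\eta)\Delta)$. Each vertex then has weight at least $1$. Two distinct $r$-sets lie together in $O(C^{f-r-1})$ copies, whose total weight is $O(1/C)$. By Theorem~\ref{thm:nibble} and \eqref{eq:edges}, all $r$-sets are covered by at most
\begin{equation}
\frac{(1+\eta)^2}{1-\eta}\frac{\binom Cr}{e(F)}\le\frac{(1+\eta)^2}{1-\eta}\Big(\frac C{K-r}\Big)^r\cost(\tau)
\end{equation}
usable copies. Take one map $\psi$ for each of these copies, sum over the tiles, and choose $\eta$ small.

\section{Proof of Theorem \ref{thm:main}}
\label{app:main}

Fix a small $\eta>0$. Take a complete system $\cT$ on $\cU$ from Lemma~\ref{lem:complete}, with $\eta$ in place of $\delta$. Choose an integer $K\ge2k$ with $((K+2)/(K-k))^k\le1+\eta$. Implied constants below may depend on these choices, but not on $\epsilon$ or $n$. Put
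\begin{equation}
C=\lceil(K+1)/\epsilon\rceil,\qquad m=1+\lceil\log n/\log|\cU|\rceil,
\end{equation}
and note that $C\le(K+2)/\epsilon$.

\subsection{Classes and Labels}

Identify $\cU$ with a cyclic group. Split the users into $n'=\lceil n/(C|\cU|)\rceil$ batches of size at most $C|\cU|$. Give the batches distinct words $(z_1,\dots,z_m)\in\cU^m$ with $z_1=0$. Within each batch, give the users distinct pairs $(g,u)\in[C]\times\cU$. Such a user has \emph{class} $g$, and its $t$th \emph{label} is $z_t+u$.

Two users of the same class differ in some label. For each $t$, at most $n'$ users have a given class and a given $t$th label.

Each codeword below is nonblank on at most $K$ classes, or on at most $K|\cU|$ pairs of a class and a $t$th label. Its number of nonblank entries is therefore at most
\begin{equation}
K|\cU|n'\le\frac{K}{K+1}\epsilon n+K|\cU|\le\epsilon n,
\end{equation}
provided that $\epsilon n\ge w_0=K(K+1)|\cU|$.

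\subsection{The Codewords}

By P1, we may list the active users in any convenient order.

\emph{Case 1: They occupy $k$ classes.} Form a hypergraph whose vertices are the pairs $(\cS,\cR)$, where $\cS=\{g_1<\dots<g_k\}\subseteq[C]$ and $\cR$ is a request. Each map $\psi:[C]\to\cX\cup\{*\}$ that is nonblank at exactly $K$ points gives an edge. This edge consists of the pairs with $(\psi(g_1),\dots,\psi(g_k))\in\cR$. By P2, it has size at most $\binom Kk$.

Draw $\psi$ at random as follows. Choose its $K$ nonblank positions uniformly, draw $\theta$ from a maximizer in \eqref{eq:G0}, and fill the positions independently from $\theta$. Weight each edge by its probability times $C^{\underline k}/(K^{\underline k}\Gamma_0)$.

Every vertex then has weight at least $1$. By P2, two vertices with the same $\cS$ share no edge. Two vertices with different $\cS$ involve at least $k+1$ classes, so their common edges have weight $O(1/C)$. For small $\epsilon$, Theorem~\ref{thm:nibble} gives a cover by at most
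\begin{equation}
(1+\eta)\frac{C^{\underline k}}{K^{\underline k}\Gamma_0}\le(1+\eta)^2M_0
\end{equation}
maps. Each defines a codeword that is constant on classes.

\emph{Case 2: They occupy $k-1$ classes.} List the two users who share a class last.

If the request is not separating, it has a member whose last two entries agree. It is then met by a codeword that is constant on classes and nonblank on $k-1$ of them. There are at most $(qC)^{k-1}=O(\epsilon^{1-k})$ such codewords, and we include them all.

For separating requests, take the maps of Lemma~\ref{lem:pack}, with $\eta$ in place of $\delta$. For each such map $\psi$ and each $t\in[m]$, include the codeword that applies $\psi$ to each user's class and $t$th label. The last two users differ in some label, so \eqref{eq:psi} provides a suitable codeword. Since $m\log|\cU|\le\log n+2\log|\cU|$, the number of these codewords is at most
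\begin{multline}
m(1+\eta)^2\Big(\frac C{K-r}\Big)^r\frac{\log|\cU|}{\Gamma_1}\\
\le(1+\eta)^3M_1+O(\epsilon^{1-k}).
\end{multline}

\emph{Case 3: They occupy at most $k-2$ classes.} By the union bound, some $\lceil kq^k\ln(qn)\rceil$ words of $\cX^n$ show every vector of $\cX^k$ on every $k$ distinct users. For each set of $k-2$ classes, include these words with all other classes made blank. This adds $O(\epsilon^{2-k}\log n)$ codewords.

In total,
\begin{equation}
M^*\le\big((1+\eta)^3+O(\epsilon)\big)(M_0+M_1).
\end{equation}
Choosing $\eta$ and then $\epsilon_0$ small completes the proof.

\section{Proof of Theorem \ref{thm:largek}}
\label{app:largek}

Since $n\ge k^3$, we have $n^{\underline k}/n^k\ge3/4$ and $\log(n/(k-1))\ge\frac23\log n$. Theorem~\ref{thm:converse} and \eqref{eq:iid} now give \eqref{eq:largek-lower}.

For the upper bound, identify $\cX$ with $\mathbb Z_q$. Split the users as evenly as possible into $C=\lceil k(k+1)/\epsilon\rceil$ classes, and let $g(a)$ be the class of user $a$. Each class has at most $(1+1/k)n/C$ users. So any $w=\lfloor\epsilon Ck/(k+1)\rfloor$ classes hold at most $\epsilon n$ users. A uniformly random set of $w$ classes contains $j\le k$ given classes with probability at least
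\begin{equation}
\Big(\frac{w-k+1}{C}\Big)^j\ge\Big(\epsilon\,\frac{k-1}{k+1}\Big)^j\ge\frac{\epsilon^j}9.
\end{equation}

Fix $s\in\{0,\dots,k-1\}$, and consider active sets that occupy $k-s$ classes. A random \emph{block} is defined by the following independent uniform choices: a set $\cS$ of $w$ classes, a vector $\boldsymbol\alpha_g\in\mathbb Z_q^{k-s}$ for each class, and a vector $\boldsymbol\beta_a\in\mathbb Z_q^s$ for each user. The block has $q^k$ codewords, indexed by $(\boldsymbol\zeta,\boldsymbol\xi)\in\mathbb Z_q^{k-s}\times\mathbb Z_q^s$:
\begin{equation}
c_a=\begin{cases}
\boldsymbol\alpha_{g(a)}\cdot\boldsymbol\zeta+\boldsymbol\beta_a\cdot\boldsymbol\xi,&g(a)\in\cS,\\
*,&\text{otherwise}.
\end{cases}
\end{equation}

Choose one active user from each occupied class as its representative. Pair each of the other $s$ active users $a$ with the representative $a'$ of its class. Say that the block \emph{succeeds} if:
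\begin{enumerate}
\item $\cS$ contains the occupied classes;
\item the vectors $\boldsymbol\alpha_g$ of these classes form an invertible matrix;
\item the $s$ differences $\boldsymbol\beta_a-\boldsymbol\beta_{a'}$ form an invertible matrix.
\end{enumerate}
A successful block delivers every source vector. First choose $\boldsymbol\xi$ to match the $s$ required differences, and then choose $\boldsymbol\zeta$ to match the representatives.

The two matrices are independent and uniform. A uniform square matrix over $\mathbb Z_q$ is invertible with probability at least
\begin{equation}
\lambda_q=\prod_{\text{primes }p\mid q}\ \prod_{i\ge1}(1-p^{-i})>0.
\end{equation}
So a block succeeds with probability at least $P_s=\lambda_q^2\epsilon^{k-s}/9$.

Success depends on the active set only through its occupied classes and its $s$ pairs. These have at most $C^kn^{2s}$ possible values. By the union bound, some $\lfloor(k\ln C+2s\ln n)/P_s\rfloor+1$ blocks include a successful one for every such active set. Summing over $s$ gives
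\begin{equation}
M^*\le kq^k+\frac9{\lambda_q^2}\Big(\frac q\epsilon\Big)^k\sum_{s\ge0}\epsilon^s(k\ln C+2s\ln n).
\end{equation}
Now \eqref{eq:largek-upper} follows from $\ln C=O(\log(k/\epsilon))$, $\sum_s\epsilon^s=1/(1-\epsilon)$ and $\sum_ss\epsilon^s=\epsilon/(1-\epsilon)^2$.

\end{document}
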